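\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ev}{ev}
\newcommand{\op}{\mathrm{op}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\lra}{\longrightarrow}

\title[Short proofs for singular equivalences of Morita type]
{Short proofs of two theorems on singular equivalences of Morita type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhou and Zimmermann proved that, under certain hypotheses, the bimodules
of a singular equivalence of Morita type define adjoint functors, and
that such an equivalence preserves Hochschild homology in positive
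degrees. We give short, self-contained proofs of both theorems. The first
uses a split evaluation map and the Krull--Schmidt theorem, and shows that
their separability and projectivity hypotheses are superfluous. The second
replaces transfer maps by dimension shifting.
\end{abstract}

\maketitle

\section*{Introduction}

The singularity category of an algebra, due to Buchweitz \cite{Buchweitz}
and Orlov \cite{Orlov}, is what remains of its bounded derived category
once the perfect complexes are made zero. As with stable categories, the
most useful equivalences are those which come from bimodules. Chen and Sun
\cite{ChenSun} therefore adapted Brou\'e's stable equivalences of Morita
type \cite{Broue} to this setting. They ask for bimodules ${}_AM_B$ and
${}_BN_A$, projective on each side, with
\[
M\otimes_BN\simeq A\oplus X,\qquad N\otimes_AM\simeq B\oplus Y,
\]
where the bimodules $X$ and $Y$ have finite projective dimension. In
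Brou\'e's case they are projective.

Zhou and Zimmermann proved two theorems about such pairs. The first
\cite[Theorem 3.1]{ZZ} identifies $N$ with the dual
$\check M=\Hom_{A^{\op}}(M,A)$ when the bimodules are indecomposable, so
that the two tensor functors are adjoint. It assumes that $A$ and $B$ are
separable modulo their radicals and that $\check M$ is projective over
$B$. Its proof follows the treatment of the stable case by Dugas and
Mart\'inez-Villa \cite{DMV}. It introduces strongly right nonsingular
bimodules and controls the cokernel of the unit of an adjunction by
computing with high syzygies in the singularity category. The second
theorem \cite[Theorem 4.1]{ZZ} extends to the singular case the invariance
of Hochschild homology in positive degrees, proved in the stable case by
Liu and Xi \cite{LiuXi}. In low degrees its proof depends on Bouc's
transfer maps \cite{Bouc}, their additivity, and passage to the algebraic
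closure of the ground field.

Both subjects have been pursued since. For adjointness in the stable case
see Chen, Pan and Xi \cite[Lemma 4.1]{CPX} and the recent paper of Pan
\cite{Pan}, which requires no separability of the semisimple quotients and
also treats Hochschild homology over a commutative ring. Wang \cite{Wang}
introduced singular equivalences of Morita type with level and proved the
invariance of Hochschild homology for them, again with transfer maps.
Chen, Liu and Wang \cite{CLW} use adjoint pairs to construct equivalences
with level, and Han, Qin and Wang \cite{HQW} study singular equivalences
for which adjoints are part of the definition.

Here we prove both theorems of \cite{ZZ} directly from the definition. For
the first, the projection $M\otimes_BN\to A$ factors through the evaluation
map $M\otimes_B\check M\to A$, which therefore splits. It follows that $N$
is a direct summand of $\check M\oplus(Y\otimes_B\check M)$, and the
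Krull--Schmidt theorem finishes the proof. The factorisation is familiar
from the theory of separable equivalences (cf.\ \cite{Kadison}), and a
Krull--Schmidt comparison of this kind is also the last step in
\cite{ZZ}. What is gained is that the factorisation replaces everything
leading up to that step. Separability is not used, and the projectivity of
$\check M$ over $B$ becomes a conclusion; to our knowledge this has not
been observed before for singular equivalences. For the second theorem we
show that $\Tor_n^{A^e}(X,A)$ vanishes for all $n>0$, and not just for
large $n$. The easy argument for large degrees then works in every
positive degree.

Section~\ref{sec:def} contains the definition and the one lemma that both
proofs share. Adjointness is proved in Section~\ref{sec:adj}, and the
invariance of Hochschild homology in Section~\ref{sec:HH}. No result from
the papers cited above is used in the proofs.

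\section{Singular equivalences of Morita type and bimodule resolutions}
\label{sec:def}

Let $K$ be a commutative ring. All algebras are $K$-algebras which are
projective as $K$-modules, and $K$ acts centrally on all bimodules. We
write $\Hom_A$ for homomorphisms of right $A$-modules, $\Hom_{A^{\op}}$
for those of left $A$-modules, and $\md(A)$ for the category of finitely
generated right $A$-modules. Put $A^e=A^{\op}\otimes_KA$. For an
$A$-$B$-bimodule $U$, the symbol $\pd U$ always means its projective
dimension \emph{as a bimodule}, that is, over $A^{\op}\otimes_KB$.

\begin{Def}[\cite{ChenSun}]\label{def}
Let ${}_AM_B$ and ${}_BN_A$ be bimodules, each finitely generated and
projective on either side. The pair $(M,N)$ \emph{induces a singular
equivalence of Morita type} if there are bimodule isomorphisms
\[
M\otimes_BN\simeq A\oplus X,\qquad N\otimes_AM\simeq B\oplus Y
\]
with $\pd X<\infty$ and $\pd Y<\infty$.
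\end{Def}

Note that $X$ and $Y$ are projective as right modules. Indeed, since $M_B$
is finitely generated projective, the right $A$-module $M\otimes_BN$ is a
direct summand of some $N^r$; the argument for $N\otimes_AM$ is the same.

\begin{Lem}\label{lem}
Let $U$ be an $A$-$B$-bimodule with $U_B$ projective, and let
$P_\bullet\to U$ be a projective bimodule resolution.
\begin{enumerate}
\item For every left $B$-module $W$, the complex $P_\bullet\otimes_BW$ is
a resolution of $U\otimes_BW$.
\item If $W$ is a $B$-$C$-bimodule with $W_C$ projective, this is a
resolution by projective $A$-$C$-bimodules. In particular
$\pd(U\otimes_BW)\leq\pd U$.
\end{enumerate}
\end{Lem}

\begin{proof}
Each $P_i$ is a direct summand of a direct sum of copies of $A\otimes_KB$,
hence is a projective right $B$-module. So is $U$. Thus the augmented
complex $P_\bullet\to U\to0$ is contractible as a complex of right
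$B$-modules, which gives (1). For (2), observe that
$(A\otimes_KB)\otimes_BW\simeq A\otimes_KW$ is a projective
$A$-$C$-bimodule.
\end{proof}

We also recall the duality for projective modules. For an
$A$-$B$-bimodule $U$ let
\[
\check U=\Hom_{A^{\op}}(U,A),
\]
a $B$-$A$-bimodule via $(b\varphi a)(u)=\varphi(ub)a$. If ${}_AU$ is
finitely generated projective, then so is $\check U_A$, and for each right
$A$-module $S$ the natural $B$-linear map
\begin{equation}\label{dual}
S\otimes_AU\lra\Hom_A(\check U,S),\qquad
s\otimes u\mapsto\bigl(\varphi\mapsto s\varphi(u)\bigr),
\end{equation}
is bijective. Both assertions involve only the left module ${}_AU$; they
are clear for ${}_AA$ and pass to finite sums and summands. For $S=A$ we
obtain a bimodule isomorphism $U\simeq\Hom_A(\check U,A)$.

\section{Indecomposable bimodules give adjoint pairs}
\label{sec:adj}

In this section $K$ is a field and algebras are finite dimensional, so
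that the Krull--Schmidt theorem holds for finitely generated bimodules.

\begin{Thm}\label{adjoint}
Let $A$ and $B$ be finite dimensional algebras of infinite projective
dimension as bimodules. Let $({}_AM_B,{}_BN_A)$ induce a singular
equivalence of Morita type, with $M$ indecomposable as a bimodule.
\begin{enumerate}
\item There is a bimodule isomorphism $N\simeq\check M\oplus N'$ with
$\pd N'<\infty$. In particular $\check M$ is projective as a left
$B$-module.
\item If the bimodule $N$ is indecomposable too, then
$N\simeq\Hom_{A^{\op}}(M,A)$, and $-\otimes_BN:\md(B)\to\md(A)$ is left
adjoint to $-\otimes_AM:\md(A)\to\md(B)$.
\end{enumerate}
\end{Thm}

\begin{Rem}
Part (2) is \cite[Theorem 3.1]{ZZ}, without the assumptions that $A$ and
$B$ are indecomposable, that their semisimple quotients are separable, and
that ${}_B\check M$ is projective. The indecomposability of $N$ is not
repeated in the statement there, but it is the normalisation made at the
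end of \cite[Section 2]{ZZ} and is used in the last line of the proof. It
cannot be omitted: take $A=B=M=K[t]/(t^2)$ and $N=A\oplus(A\otimes_KA)$.
Part (1) says what happens without it.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{adjoint}]
(1) Let $p:M\otimes_BN\to A$ be a split epimorphism of bimodules. Consider
the bimodule homomorphisms
\[
f:N\to\check M,\quad f(n)(m)=p(m\otimes n),
\qquad
\ev:M\otimes_B\check M\to A,\quad \ev(m\otimes\varphi)=\varphi(m).
\]
Then $p=\ev\circ(\mathrm{id}_M\otimes f)$, so $\ev$ is a split epimorphism
as well. Applying $N\otimes_A-$, we find that $N$ is a direct summand of
\begin{equation}\label{key}
N\otimes_AM\otimes_B\check M\;\simeq\;
\check M\oplus(Y\otimes_B\check M).
\end{equation}
We have three facts about the bimodules involved.
\begin{itemize}
\item $\pd(Y\otimes_B\check M)<\infty$. This is Lemma~\ref{lem}(2), since
$Y_B$ and $\check M_A$ are projective.
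\item $\pd N=\infty$. Indeed, $B$ is a summand of $N\otimes_AM$, so
Lemma~\ref{lem}(2) gives $\infty=\pd B\leq\pd(N\otimes_AM)\leq\pd N$.
\item $\check M$ is indecomposable. Its nonzero summands are projective
right $A$-modules and so have nonzero duals. A proper decomposition of
$\check M$ would thus give one of $\Hom_A(\check M,A)\simeq M$.
\end{itemize}
By the Krull--Schmidt theorem, the summand $N$ of \eqref{key} is isomorphic
either to $N'$ or to $\check M\oplus N'$, for some summand $N'$ of
$Y\otimes_B\check M$. As $\pd N'<\infty=\pd N$, it is the latter. Being a
summand of $N$, the left $B$-module $\check M$ is projective.

(2) Now $N'=0$, so $N\simeq\check M$. For $T\in\md(B)$ and $S\in\md(A)$,
the tensor-Hom adjunction and \eqref{dual} give natural isomorphisms
\[
\Hom_A(T\otimes_BN,S)\simeq\Hom_B\bigl(T,\Hom_A(\check M,S)\bigr)
\simeq\Hom_B(T,S\otimes_AM).\qedhere
\]
\end{proof}

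The hypotheses of part (2) are symmetric in $M$ and $N$. Biadjointness
therefore follows at once, without the further projectivity assumption of
\cite[Corollary 3.6]{ZZ}.

\begin{Cor}
In the situation of Theorem~\ref{adjoint}(2) there are bimodule
isomorphisms
\[
N\simeq\Hom_{A^{\op}}(M,A)\simeq\Hom_B(M,B),\qquad
M\simeq\Hom_{B^{\op}}(N,B)\simeq\Hom_A(N,A).
\]
Each of $-\otimes_AM$ and $-\otimes_BN$ is both left and right adjoint to
the other, and the same holds for $M\otimes_B-$ and $N\otimes_A-$.
\end{Cor}

\begin{proof}
Apply the theorem to $(M,N)$ and to $(N,M)$. This gives the first
isomorphism of each chain and both adjunctions for right modules. The
other two isomorphisms follow by dualising, using \eqref{dual}. On left
modules, the right adjoint of $M\otimes_B-$ is
$\Hom_{A^{\op}}(M,-)\simeq\check M\otimes_A-\simeq N\otimes_A-$, and we
may exchange $M$ and $N$.
\end{proof}

\begin{Rem}
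If $B$ is an indecomposable algebra, the summand $N'$ in
Theorem~\ref{adjoint}(1) can simply be discarded: $(M,\check M)$ again
induces a singular equivalence of Morita type. Indeed,
$M\otimes_B\check M$ is a summand of $A\oplus X$ and has $A$ as a summand,
so by cancellation the complement is a summand of $X$. On the other side,
$B\oplus Y\simeq(\check M\otimes_AM)\oplus(N'\otimes_AM)$, and
$\pd(N'\otimes_AM)<\infty$ by Lemma~\ref{lem}(2). Hence the indecomposable
bimodule $B$ is a summand of $\check M\otimes_AM$, and the complement is a
summand of $Y$.
\end{Rem}

\section{Hochschild homology in positive degrees}
\label{sec:HH}

We return to an arbitrary commutative ring $K$. Since $A$ is projective
over $K$, its Hochschild homology is $HH_n(A)=\Tor_n^{A^e}(A,A)$. The
following theorem contains \cite[Theorem 4.1]{ZZ}, where the rings are
Noetherian and, in part (2), $K$ is a field.

\begin{Thm}\label{HH}
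Let $A$ and $B$ be $K$-algebras, projective as $K$-modules, and let
$({}_AM_B,{}_BN_A)$ induce a singular equivalence of Morita type. Then
$HH_n(A)\simeq HH_n(B)$
\begin{enumerate}
\item for all $n>\max(\pd X,\pd Y)$;
\item for all $n>0$, if $A$ and $B$ are finitely generated as $K$-modules.
\end{enumerate}
\end{Thm}

Part (1) comes from the cyclic symmetry of Hochschild homology, as in
\cite{LiuXi,ZZ}; we use the form of that argument given in
\cite[Section 3]{Pan}. The next proposition is all that has to be added
for part (2).

\begin{Prop}\label{vanishing}
Let $A$ be finitely generated and projective over $K$. Let $X$ be an
$A$-$A$-bimodule with $X_A$ projective and $\pd X<\infty$. Then
$\Tor_n^{A^e}(X,A)=0$ for all $n>0$.
\end{Prop}

\begin{proof}
Let $P_\bullet\to X$ be a projective bimodule resolution. For a left
$A$-module $W$, make $W\otimes_KA$ a bimodule by
$a(w\otimes c)b=aw\otimes cb$. The map
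$x\otimes(w\otimes c)\mapsto cx\otimes w$ is an isomorphism of complexes
$P_\bullet\otimes_{A^e}(W\otimes_KA)\simeq P_\bullet\otimes_AW$. By
Lemma~\ref{lem}(1),
\begin{equation}\label{acyclic}
\Tor_n^{A^e}(X,W\otimes_KA)=0\qquad(n>0).
\end{equation}

The augmented bar resolution
$\cdots\to A^{\otimes3}\to A^{\otimes2}\to A\to0$ is contractible as a
complex of left $A$-modules. Applying $\Hom_{A^{\op}}(-,A)$ thus gives an
exact sequence of bimodules
\[
0\lra A\lra V^0\lra V^1\lra\cdots,
\]
where
\[
V^i=\Hom_{A^{\op}}(A^{\otimes(i+2)},A)
\simeq\Hom_K(A^{\otimes(i+1)},A)\simeq W^i\otimes_KA .
\]
Here $W^i=\Hom_K(A^{\otimes(i+1)},K)$ is a left $A$-module through right
multiplication on the last tensor factor, and the last isomorphism holds
because $A^{\otimes(i+1)}$ is finitely generated projective over $K$.

Put $Z^i=\ker(V^i\to V^{i+1})$, so that $Z^0\simeq A$. By \eqref{acyclic},
the short exact sequences $0\to Z^i\to V^i\to Z^{i+1}\to0$ give, for $n>0$,
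\[
\Tor_n^{A^e}(X,A)\simeq\Tor_{n+1}^{A^e}(X,Z^1)\simeq
\Tor_{n+2}^{A^e}(X,Z^2)\simeq\cdots .
\]
These groups are zero as soon as the degree exceeds $\pd X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{HH}]
Let $Q_\bullet\to M$ be a projective bimodule resolution. By
Lemma~\ref{lem}(2) and its left-right mirror image, $Q_\bullet\otimes_BN$
and $N\otimes_AQ_\bullet$ are projective bimodule resolutions of
$M\otimes_BN$ and $N\otimes_AM$. The complexes
\[
(Q_\bullet\otimes_BN)\otimes_{A^e}A
\qquad\text{and}\qquad
(N\otimes_AQ_\bullet)\otimes_{B^e}B
\]
are isomorphic: each is the quotient of $Q_\bullet\otimes_KN$ by the
relations $qb\otimes z=q\otimes bz$ and $aq\otimes z=q\otimes za$, for
$q\in Q_\bullet$, $z\in N$, $a\in A$ and $b\in B$. Taking homology and
using Definition~\ref{def}, we obtain for every $n\geq0$
\[
HH_n(A)\oplus\Tor_n^{A^e}(X,A)\simeq HH_n(B)\oplus\Tor_n^{B^e}(Y,B).
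\]
The two $\Tor$ terms vanish for $n>\max(\pd X,\pd Y)$, which proves (1).
In case (2) they vanish for all $n>0$, by Proposition~\ref{vanishing}.
\end{proof}

\begin{Rem}
For $X=A$ and $K$ a field, Proposition~\ref{vanishing} says that a finite
dimensional algebra of finite projective dimension as a bimodule has no
Hochschild homology in positive degrees. This case is known from Keller's
work \cite{Keller}. It also follows from the duality for the Hochschild
homology of smooth proper algebras (see \cite{Shklyarov}), which suggested
dualising a resolution in the proof above. Finite generation over $K$ is
needed in the proposition, as $X=A=K[t]$ shows.

The proof in \cite{ZZ} shows in addition that the transfer map of $M$ is an
isomorphism in positive degrees. That is not part of the statement of
\cite[Theorem 4.1]{ZZ}, and we do not reprove it.
\end{Rem}

\end{document}
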